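\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\CCC}{\mathcal{C}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\modu}{mod}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{2mm}{2.5mm}\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the algebraic form of\\ Thurston's characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilgrim proved that a Thurston map with hyperbolic orbifold is equivalent to a rational map exactly when its virtual endomorphism contracts every quasi-invariant abelian group of multitwists. We give a short proof from textbook facts. The topology reduces to lifting one explicit shear and extracting a root. Contraction follows from the Schwarz lemma for the pullback map, because the word length of a multitwist is exponential in its displacement on Teichm\"uller space. Thurston's theorem is not assumed, and is recovered along the way.
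\end{abstract}

\tableofcontents

\section{Introduction}

Thurston's theorem \cite{DH} decides which postcritically finite branched coverings of the sphere are realized by rational maps. Bartholdi and Nekrashevych \cite{BN} studied such coverings by lifting mapping classes through them, and Pilgrim \cite{P} recast Thurston's criterion as a contraction property of this lifting. Here we give a simpler proof of Pilgrim's theorem. We begin with the definitions.

\head{Thurston maps.}
Let $f:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$ with critical set $\Omega$. It is a \emph{Thurston map} if $P=\bigcup_{n>0}f^n(\Omega)$ is finite; we write $p=\#P$. It is \emph{equivalent} to a rational map $R$ if $h_0\circ f=R\circ h_1$ for orientation-preserving homeomorphisms $h_0,h_1$ that are isotopic relative to $P$. Let $\nu(x)$ be the least common multiple of the local degrees of the iterates $f^n$ at the points of $f^{-n}(x)$. The orbifold of $f$ is \emph{hyperbolic} if $\sum_{x\in P}(1-1/\nu(x))>2$.

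\head{Curves.}
A simple closed curve in $S^2-P$ is \emph{trivial} if it bounds a disk containing at most one point of $P$. Let $\CCC$ be the set of homotopy classes of nontrivial curves. A \emph{multicurve} is a set $\Gamma\subset\CCC$ with disjoint representatives; it has at most $p-3$ elements. Define a linear map of $\R[\CCC]$ by
\[ \LLL(\gamma)=\sum_{\beta}\frac{[\beta]}{\deg(f:\beta\to\gamma)}, \]
where $\beta$ runs over the nontrivial components of $f^{-1}(\gamma)$. Trivial curves have only trivial preimages, so $\LLL^k$ is given by the same formula with $f^k$ in place of $f$. We call $\Gamma$ \emph{invariant} if $\LLL$ maps $\R^\Gamma$ into itself, and then write $\LLL_\Gamma$ for the restriction.

\begin{thm}[Thurston, see \cite{DH}]\label{thm:T}
A Thurston map with hyperbolic orbifold is equivalent to a rational map if and only if
\begin{itemize}
\item[\rm(E)] $\LLL_\Gamma$ has spectral radius less than $1$ for every invariant multicurve $\Gamma$.
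\end{itemize}
\end{thm}

\head{Mapping class groups.}
Let $G$ be the pure mapping class group of $(S^2,P)$, and let $T_\gamma$ be the left Dehn twist about $\gamma$. For a multicurve $\Gamma$ and $w\in\Z^\Gamma$, put $M_w=\prod_\gamma T_\gamma^{w_\gamma}$. These \emph{multitwists} form a group $\Tw(\Gamma)\cong\Z^\Gamma$. The set of all multitwists is denoted $\Tw$.

\head{The virtual endomorphism.}
The classes of homeomorphisms $h$ having a lift $\tilde h$ that satisfies $h\circ f=f\circ\tilde h$ and fixes $P$ pointwise form a subgroup $\dom(\phi)$ of finite index in $G$. The rule $\phi[h]=[\tilde h]$ defines a homomorphism $\dom(\phi)\to G$; see \cite[\S3]{KPS}. In \cite[\S5]{P} the lift must fix all of $f^{-1}(P)$, which may give a smaller domain. Everything below holds verbatim for either convention.

A subgroup $H<G$ is \emph{quasi-invariant} if $\phi(H\cap\dom(\phi))\subset H$. If $H$ is finitely generated, with word length $|\cdot|$, its \emph{contraction coefficient} is
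\[ \rho(\phi|_H)=\limsup_{n\to\infty}\Bigl(\limsup_{h\in H\cap\dom(\phi^n),\ |h|\to\infty}\frac{|\phi^n(h)|}{|h|}\Bigr)^{1/n}. \]
For the trivial group it is $0$.

\head{Results.}
We prove the following two theorems of Pilgrim \cite[Theorems 1.2 and 1.3]{P}. The second is the main one.

\begin{thm}\label{thm:twist}
Every multitwist $M_w\in\dom(\phi)$ satisfies $\phi(M_w)=M_{\LLL(w)}$. Hence $\Tw(\Gamma)$ is quasi-invariant exactly when $\Gamma$ is invariant, and $\phi$ then acts on it by $\LLL_\Gamma$.
\end{thm}

\begin{thm}\label{thm:main}
Let $f$ be a Thurston map with hyperbolic orbifold and $p\ge4$. Then $f$ is equivalent to a rational map if and only if
\begin{itemize}
\item[\rm(C)] $\rho(\phi|_H)<1$ for every quasi-invariant abelian subgroup $H\subset\Tw$.
\end{itemize}
\end{thm}

Two observations shorten the proof. First, it suffices to lift the $d!$-th power of a multitwist, which can be done by a formula, because roots of multitwists are multitwists. This replaces the analysis of supports, exponents and forgetful maps in \cite[\S\S3--5]{P}. Second, for a rational map $\phi$ contracts the \emph{whole} group $G$, provided size is measured by dilatation and not by word length.

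\begin{thm}\label{thm:disp}
Let $f$ be as in Theorem \ref{thm:main} and equivalent to a rational map. Let $\tau_*$ be the corresponding point of Teichm\"uller space, and put $\|g\|=\dist(\tau_*,g\tau_*)$. There are $c>0$ and $r\ge1$ such that, for all $n$ and all $g\in\dom(\phi^n)$,
\[ \|\phi^n(g)\|\le\max\bigl(\|g\|-c\lfloor n/r\rfloor,\ 1\bigr). \]
\end{thm}

On a twist group, $e^{\|g\|}$ is comparable to word length, so (C) follows at once. This argument uses no curve lifting and no matrices. It also takes the place of the obstruction half of Thurston's theorem, which is proved in \cite{DH} with Jenkins--Strebel differentials.

\head{Remarks.}
\begin{enumerate}
\item The proof in \cite{P} assumes Theorem \ref{thm:T}. With that assumption ours is complete at the end of \S3. Sections 4 and 5 remove the assumption.

\item The argument written in \cite[\S6]{P} treats the groups $H=\Tw(\Gamma)$. A general $H$ needs more, since cancellation of signs might prevent its support from being invariant. We treat all $H$. We do not discuss the applications in \cite{P} to the dynamics on curves.

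\item The formula for a lifted twist is standard, and Lemma \ref{lem:rho} adapts \cite[\S6]{P}. Theorem \ref{thm:twist} also appears in \cite[\S3]{KPS}, for the smaller domain. The passage from an arbitrary obstruction to an invariant one in \S3 is well known.

\item Lemma \ref{lem:strict} and the sufficiency argument in \S5 condense arguments of Thurston and Douady--Hubbard \cite{DH}, and we claim no new idea for them. Other accounts are \cite{BCT} and \cite{BMW}. As in \cite{BMW}, we use Teichm\"uller's uniqueness theorem and not the derivative of the pullback map.

\item We know of no earlier proof of necessity by displacement. The closest argument is that of Bartholdi, Dudko and Pilgrim \cite{BDP}. For $p=4$ they compare the loss of length in the thick part of moduli space with the logarithms of winding numbers about cusps.
\end{enumerate}

\head{Organization.}
In \S2 we record a lemma on multitwists. In \S3 we prove Theorem \ref{thm:twist} and the equivalence of (C) and (E). In \S4 we show that the pullback map contracts, and in \S5 we prove Theorems \ref{thm:disp} and \ref{thm:main}.

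\head{Conventions.}
Throughout, $p\ge4$ and the orbifold is hyperbolic. Groups act on the left. The modulus of a cylinder is its height divided by its circumference.

\section{Mapping class groups}

We use four standard facts from \cite{FM}.
\begin{itemize}
\item[(M1)] $M_w$ determines $w$ (Lemma 3.17), and $gM_wg^{-1}=M_{g(w)}$.
\item[(M2)] Geometric intersection numbers satisfy $i(T_\beta(\gamma),\gamma)=i(\beta,\gamma)^2$ (Proposition 3.2).
\item[(M3)] Cutting along $\Gamma$ defines a homomorphism from the stabilizer of $\Gamma$ to the mapping class group of $S^2-P-\Gamma$, with kernel $\Tw(\Gamma)$ (Proposition 3.20).
\item[(M4)] The pure mapping class group of a punctured sphere is torsion-free. (By the Birman exact sequence, it is an iterated extension of free groups.)
\end{itemize}

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item If $g\in G$ and $g^N\in\Tw$ for some $N\ge1$, then $g\in\Tw$.
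\item Every abelian subgroup $H\subset\Tw$ lies in some $\Tw(\Gamma)$.
\end{enumerate}
\end{lemma}

\pf If $g\in G$ commutes with $M_u$, it permutes $\supp u$ by (M1). Distinct curves of a multicurve partition $P$ differently, and $g$ fixes $P$ pointwise. So $g$ fixes each curve of $\supp u$, and each side of it.

1. Let $g^N=M_u$ and $\Gamma=\supp u$. As $g$ commutes with $M_u$, cutting along $\Gamma$ sends $g$ into a product of pure mapping class groups of punctured spheres. The image has finite order, so it is trivial by (M4). Thus $g\in\Tw(\Gamma)$ by (M3).

2. Let $M_u,M_w\in H$, $\gamma\in\supp u$ and $\beta\in\supp w$. Then $M_u$ fixes $\beta$, so it commutes with $T_\beta$, so $T_\beta$ fixes $\gamma$. By (M2), $i(\beta,\gamma)=0$. Hence the union of all the supports is a multicurve. \qed

\section{The virtual endomorphism}

\noindent{\bf Proof of Theorem \ref{thm:twist}.}
Let $w\in\Z^\Gamma$ and $N=d!$. Thicken the curves of $\Gamma$ to disjoint annuli $A_\gamma\cong\R/\Z\times[0,1]$ in $S^2-P$. Represent $M_{Nw}$ by the shear
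\[ (x,t)\mapsto(x+Nw_\gamma t,\ t)\quad\text{on }A_\gamma, \]
extended by the identity. Each component of $f^{-1}(A_\gamma)$ has coordinates in which $f(x,t)=(kx,t)$, with $1\le k\le d$. Since $k$ divides $N$, the shears $(x,t)\mapsto(x+Nw_\gamma t/k,\ t)$ on these components also extend by the identity. The result is a lift fixing $f^{-1}(P)$. Therefore
\[ M_{Nw}\in\dom(\phi)\quad\text{and}\quad\phi(M_{Nw})=M_{N\LLL(w)}. \]
If $M_w\in\dom(\phi)$, this says $\phi(M_w)^N=M_{N\LLL(w)}$. By Lemma \ref{lem:roots}, $\phi(M_w)=M_u$ for some $u$, and (M1) gives $u=\LLL(w)$. The remaining claims follow, since $N\Z^\Gamma$ spans $\R^\Gamma$. \qed

\begin{lemma}\label{lem:rho}
Let $H\subset\Tw$ be a quasi-invariant abelian subgroup, and let $V$ be the real span of $\{w:M_w\in H\}$. Then $\LLL(V)\subset V$, and $\rho(\phi|_H)$ is the spectral radius of $\LLL|_V$.
\end{lemma}

\pf By Lemma \ref{lem:roots}, $H$ is a lattice in $V$. Word length with respect to a basis of $H$ is the $\ell^1$ norm in that basis. On the finite-index sublattice $H\cap\dom(\phi^n)$ we have $\phi^n=\LLL^n$, so $V$ is invariant. This sublattice contains arbitrarily long vectors in a dense set of directions. Hence the inner $\limsup$ defining $\rho$ is the operator norm of $\LLL^n|_V$, and the spectral radius formula applies. \qed

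\begin{lemma}\label{lem:CE}
Conditions {\rm(C)} and {\rm(E)} are equivalent.
\end{lemma}

\pf Taking $H=\Tw(\Gamma)$ in Lemma \ref{lem:rho} shows that (C) implies (E).

If (C) fails, then $\LLL$ has a complex eigenvector $v$, supported on a multicurve, whose eigenvalue has absolute value at least $1$. Put $u=\sum|v_\gamma|\gamma$. As $\LLL$ is nonnegative,
\[ u\le\LLL u\le\LLL^2u\le\cdots. \]
The supports of these vectors are increasing multicurves, so they stabilize at an invariant multicurve $\Gamma$. Since $\LLL_\Gamma^nu\not\to0$, (E) fails. \qed

Thus Theorems \ref{thm:T} and \ref{thm:main} imply each other. In the rest of the paper we assume neither.

\section{The pullback map}

Let $\TTT$ be the space of complex structures on $S^2$ up to isotopy relative to $P$, with the Teichm\"uller metric $\dist=\frac12\log K$. For $\tau\in\TTT$ and $\gamma\in\CCC$, let $\ell_\tau(\gamma)$ be the length of the hyperbolic geodesic of $S^2-P$ in the class $\gamma$. Put
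\[ m_\tau(\gamma)=\pi/\ell_\tau(\gamma),\qquad \mu(\tau)=\max_\gamma m_\tau(\gamma). \]
We use the following classical facts; see \cite{FM,H}.
\begin{itemize}
\item[(T1)] $\TTT$ is a proper geodesic metric space on which $G$ acts by isometries. For $p=4$ it is the upper half-plane with half the hyperbolic metric, and Dehn twists act as parabolics.
\item[(T2)] (Teichm\"uller) Two distinct points of $\TTT$ are related by a unique extremal quasiconformal map. Its Beltrami coefficient is a positive constant times $|q|/q$, where $q$ is a meromorphic quadratic differential whose poles are simple and lie in $P$.
\item[(T3)] (Wolpert) $m_{\tau'}\le e^{2\dist(\tau,\tau')}m_\tau$.
\item[(T4)] (Mumford) Each set $\{\mu\le R\}$ is compact modulo $G$.
\item[(T5)] (Collars) There is $\kappa>0$ such that primitive closed geodesics shorter than $\pi/\kappa$ on a hyperbolic surface are simple and pairwise disjoint. The supremum of the moduli of embedded annuli homotopic to a simple closed geodesic of length $\ell$ lies between $\pi/\ell-1$ and $\pi/\ell$.
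\end{itemize}

Pulling back complex structures by $f$ defines a map $\sigma:\TTT\to\TTT$. By uniformization, $\sigma$ has a fixed point exactly when $f$ is equivalent to a rational map. Lifting preserves dilatation, so $\sigma$ does not increase distances. The relation $h\circ f=f\circ\tilde h$ gives
\begin{equation}\label{eq:equiv}
\sigma(g\tau)=\phi(g)\,\sigma(\tau),\qquad g\in\dom(\phi).
\end{equation}
Put $r=2p$.

\begin{lemma}\label{lem:strict}
The map $\sigma^r$ strictly decreases the distance between distinct points.
\end{lemma}

\pf Suppose $\dist(\sigma^r\tau,\sigma^r\tau')=\dist(\tau,\tau')>0$, and let $q$ be given by (T2). For $n\le r$, the lift under $f^n$ of the extremal map is again extremal. Its Beltrami coefficient is proportional to $|q_n|/q_n$, where $q_n=(f^n)^*q$. By (T2), the set $Z_n$ of poles of $q_n$ lies in $P$. These poles are simple, so $\#Z_n\ge4$. From
\[ \ord_xq_{n+1}+2=\deg(f,x)\,(\ord_{f(x)}q_n+2) \]
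we get $Z_{n+1}=f^{-1}(Z_n)-\Omega$. The local degrees at the critical points sum to at most $4d-4$, by Riemann--Hurwitz. Hence
\[ \#Z_{n+1}-4\ge d\,(\#Z_n-4), \]
with equality only if all critical points are simple and $f(\Omega)\subset Z_n$.

Since $d^p>p$, this forces $\#Z_n=4$ for $n\le p$. So equality holds for $n<p$, and $f^{n+1}(\Omega)\subset f^n(Z_n)\subset Z_0$. The sets $f^{n+1}(\Omega)$ with $0\le n<p$ cover $P$. Thus $p=4$ and $P=Z_0=Z_1$. In particular $P$ contains no critical point. As all critical points are simple, $\nu=2$ on $P$, and the orbifold is not hyperbolic. \qed

\begin{lemma}\label{lem:unif}
Given $R,s>0$, there is $c>0$ such that for all $\tau,\tau'\in\TTT$ with $\mu(\tau)\le R$,
\[ \dist(\sigma^r\tau,\sigma^r\tau')\le\max\bigl(\dist(\tau,\tau'),s\bigr)-c. \]
\end{lemma}

\pf The pairs with $\mu(\tau)\le R$ and $\dist(\tau,\tau')\le s$ form a set that is compact modulo the finite-index subgroup $\dom(\phi^r)$. The left side is continuous, and invariant under this subgroup by (\ref{eq:equiv}). By Lemma \ref{lem:strict}, it is at most $s-c$ on this set for some $c>0$. If $\dist(\tau,\tau')>s$, apply this to the initial segment of length $s$ of the geodesic from $\tau$ to $\tau'$. The map $\sigma^r$ does not lengthen the rest. \qed

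\section{Algebraic characterization}

\noindent{\bf Proof of Theorem \ref{thm:disp}.}
Since $\sigma$ fixes $\tau_*$, equation (\ref{eq:equiv}) gives $\sigma^n(g\tau_*)=\phi^n(g)\tau_*$. Hence $\|\phi(g)\|\le\|g\|$. Lemma \ref{lem:unif}, with $\tau=\tau_*$ and $s=1$, gives $\|\phi^r(g)\|\le\max(\|g\|,1)-c$. Now iterate. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}: necessity.}
Let $f$ be equivalent to a rational map, and let $H\subset\Tw$ be a quasi-invariant abelian subgroup. By Lemma \ref{lem:roots}, $H<\Tw(\Gamma)$ for some $\Gamma$. We claim that
\begin{equation}\label{eq:log}
\|M_w\|=\log(1+|w|)+O(1),\qquad w\in\Z^\Gamma,
\end{equation}
where $|w|=\max|w_\gamma|$.

On fixed smooth annuli, the shear representing $M_w$ and its inverse are $O(1+|w|)$-Lipschitz. So the dilatation is $O((1+|w|)^2)$, which gives the upper bound.

For the lower bound, fix $\gamma\in\Gamma$ and extend $\Gamma$ to a pants decomposition. The two pairs of pants adjacent to $\gamma$ form a four-holed sphere. Keep one point of $P$ in or behind each hole, and forget the others. This does not increase Teichm\"uller distances, and it makes every curve of $\Gamma$ other than $\gamma$ trivial. By (T1), $M_w$ now acts as the $w_\gamma$-th power of a fixed parabolic. It therefore moves the image of $\tau_*$ a distance $\log(1+|w_\gamma|)+O(1)$. This proves (\ref{eq:log}).

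Word length on the sublattice $H$ is comparable to $|w|$. Exponentiating the inequality of Theorem \ref{thm:disp}, we find a constant $C$ such that
\[ |\phi^n(h)|\le C\bigl(e^{-c\lfloor n/r\rfloor}|h|+1\bigr) \]
for all $n$ and all $h\in H\cap\dom(\phi^n)$. Thus $\rho(\phi|_H)\le e^{-c/r}<1$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}: sufficiency.}
Assume (C), so that (E) holds by Lemma \ref{lem:CE}. Only finitely many matrices occur as $\LLL_\Gamma$, since their size is at most $p-3$ and each entry is a sum of at most $d$ terms from $\{1,\frac12,\dots,\frac1d\}$. So there is one $k$ such that every $\LLL_\Gamma^k$ has $\ell^\infty$ operator norm at most $\frac12$.

Choose $\tau_0\in\TTT$. Put $\tau_n=\sigma^n(\tau_0)$, $m_n=m_{\tau_n}$, $\mu_n=\mu(\tau_n)$ and $a=d\,e^{2\dist(\tau_0,\tau_1)}$. We show that $\mu_n$ is bounded, and then find a fixed point of $\sigma$.

\head{An invariant multicurve.}
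Fix $n$. By (T5), at most $p-3$ curves have $m_n>\kappa$. So for some $b\in\{\kappa,\kappa a,\dots,\kappa a^{p-3}\}$, the function $m_n$ takes no value in $(b,ab]$. Let $\Gamma=\{\delta:m_n(\delta)>b\}$, a possibly empty multicurve. If $\beta$ is a nontrivial preimage of $\delta\in\Gamma$, the Schwarz lemma gives $m_{n+1}(\beta)\ge m_n(\delta)/d$. By (T3), $m_n(\beta)\ge m_n(\delta)/a>b$. Hence $\Gamma$ is invariant.

\head{Bounding $\mu_n$.}
Let $X$ and $Y$ be $S^2-P$ with the structure $\tau_n$ and with its pullback by $f^k$, respectively. Let $Z=Y-f^{-k}(P)$, so that $f^k:Z\to X$ is a locally isometric covering of hyperbolic surfaces.

Let $B\subset Y$ be a straight conformal cylinder homotopic to a curve $\gamma\in\CCC$. Cut it along the horizontal circles through the points of $f^{-k}(P)$. This gives at most $d^kp+1$ cylinders $B_j\subset Z$, whose moduli sum to $\modu B$. Their cores are nontrivial in $Z$ and are separated from one another by punctures. They are therefore homotopic to distinct simple geodesics $\beta_j$ of $Z$.

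Suppose $\modu B_j>b$. By (T5), $\beta_j$ is shorter than $\pi/b$, so it covers a simple geodesic $\delta$ of $X$, and $\delta\in\Gamma$. Moreover
\[ \modu B_j\le\frac{\pi}{\ell_Z(\beta_j)}=\frac{m_n(\delta)}{\deg(f^k:\beta_j\to\delta)}. \]
Each $\beta_j$ is homotopic to $\gamma$ in $Y$. So the sum of these terms is at most the coefficient of $\gamma$ in $\LLL_\Gamma^k\bigl(\sum_{\delta\in\Gamma}m_n(\delta)\,\delta\bigr)$, which is at most $\mu_n/2$. Each remaining cylinder has modulus at most $b$. Taking the supremum over $B$ and $\gamma$ and using (T5), we obtain
\[ \mu_{n+k}\le\tfrac12\mu_n+(d^kp+1)\,\kappa a^{p-3}+1. \]
Hence $\mu_n$ is bounded, and Lemma \ref{lem:unif} applies uniformly along the orbit.

\head{The fixed point.}
The distances $\dist(\tau_n,\tau_{n+1})$ do not increase. If they all exceeded some $s>0$, they would drop by a fixed amount every $r$ steps, by Lemma \ref{lem:unif}. So they tend to $0$.

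Take $c$ from Lemma \ref{lem:unif} with $s=1$, and choose $n$ with $\dist(\tau_n,\tau_{n+r})\le c$. Then $\sigma^r$ maps the closed unit ball about $\tau_n$ into itself. By Lemma \ref{lem:strict}, a point minimizing $\dist(\tau,\sigma^r\tau)$ on this compact ball is fixed by $\sigma^r$, and it is the only fixed point of $\sigma^r$ in $\TTT$. It is therefore fixed by $\sigma$, and $f$ is equivalent to a rational map. \qed

\noindent{\bf Remark:} Theorem \ref{thm:T} now follows from Theorem \ref{thm:main} and Lemma \ref{lem:CE}.

\end{document}
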